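\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pr}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}
\title{Einstein hypersurfaces of flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the metric induced on a smooth ample hypersurface of a flag manifold of dimension at least three by an invariant K\"ahler metric is Einstein, then the flag manifold is Hermitian symmetric of rank at most two, and the hypersurface is an orbit of a group of isometries. There are six types. In particular, this determines all the compact complex hypersurfaces that are Einstein, or have constant scalar curvature, in flag manifolds with second Betti number one. It extends the theorems of Smyth and Kobayashi for projective space, and proves the homogeneity conjecture for K\"ahler--Einstein submanifolds for this class of hypersurfaces.
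\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a compact simply connected Lie group with complexification $G$, and let $M$ be a \emph{flag manifold}, that is, a projective homogeneous space of $G$. Assume that $M$ has complex dimension $n+1\geq 3$. Its Picard group is freely generated by the fundamental line bundles $L_1,\dots,L_b$, where $b=b_2(M)$. Each $L_i$ has a $K$-invariant Hermitian metric, unique up to scale, with curvature form $\omega_i\in 2\pi c_1(L_i)$. The invariant closed real $(1,1)$-forms are the combinations
\begin{equation}\label{omega}
\omega=a_1\omega_1+\dots+a_b\omega_b,
\end{equation}
and $\omega$ is K\"ahler exactly when all the $a_i$ are positive (see chapter 8 of \cite{Besse}). Fix such a K\"ahler form.

Let $X\subset M$ be a smooth \emph{ample} hypersurface. Thus $X$ is the zero divisor of a section $f$ of $L=L_1^{j_1}\otimes\dots\otimes L_b^{j_b}$, with all $j_i\geq 1$. It is connected, of dimension $n\geq 2$. When $b=1$, every smooth compact complex hypersurface is ample. The problem studied here is to decide when the metric induced on $X$ is Einstein. It reduces to a first order condition on $f$. Write $\nabla$ for the Chern connection of $L$ and $\omega_L=\sum j_i\omega_i$ for its curvature form.

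\begin{lemma}\label{adjunction}
The Ricci form of $X$ is the restriction of an invariant closed $(1,1)$-form if and only if $|\nabla f|$ is constant on $X$. In this case $\Ric_X=(\Ric_M-\omega_L)|_X$. In particular, $|\nabla f|$ is constant on $X$ if $X$ is Einstein.
\end{lemma}

\begin{proof}
Trivialize $L$ locally and use $f$ as the last coordinate. By Cramer's rule, the determinant of the induced metric is the determinant of the ambient metric times $|df|^2$. Hence
\[
\Ric_X=(\Ric_M-\omega_L)|_X-\sqrt{-1}\,\pr\bar\pr\log|\nabla f|^2 .
\]
Suppose $\Ric_X=\theta|_X$ with $\theta$ invariant. Then $\Ric_M-\omega_L-\theta$ is exact on $X$. By the Lefschetz hyperplane theorem it is exact on $M$, and, being invariant, it is zero. So $\log|\nabla f|^2$ is pluriharmonic on $X$, hence constant. The converse follows from the same formula.
\end{proof}

The main result says that this condition on one hypersurface nearly determines the ambient manifold.

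\begin{theorem}\label{symtheorem}
If $|\nabla f|$ is constant on $X$, then $(M,\omega)$ is a Hermitian symmetric space, and the ranks $r_1,\dots,r_b$ of its irreducible factors satisfy $\sum j_ir_i\leq 2$.
\end{theorem}

Theorem \ref{symtheorem} is proved in section \ref{cellsection}. In the cases that it leaves, the sections of $L$ form a prehomogeneous vector space, and in section \ref{pvsection} the classification is completed with the help of its relative invariant.

\begin{theorem}\label{classtheorem}
The function $|\nabla f|$ is constant on $X$ if and only if $M$ is symmetric and, up to a holomorphic isometry of $M$, the pair $X\subset M$ is one of the following.
\begin{enumerate}
\item\label{c1} A hyperplane $\PP^n\subset\PP^{n+1}$.
\item\label{c2} The quadric $Q^n=\{\sum z_i^2=0\}\subset\PP^{n+1}$.
\item\label{c3} The totally geodesic quadric $Q^n\subset Q^{n+1}$.
\item\label{c4} The variety of planes isotropic for the standard symplectic form, in $\Gr(2,2m)$, $m\geq3$.
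\item\label{c5} The trace zero hyperplane section of the complex Cayley plane $E_6/Spin(10)U(1)$.
\item\label{c6} The incidence variety $\{\sum z_iu_i=0\}\subset\PP^m\times\PP^m$, $m\geq2$.
\end{enumerate}
The hypersurfaces \eqref{c1}--\eqref{c5} are Einstein, and \eqref{c6} is Einstein exactly when $a_1=a_2$. Consequently every smooth ample Einstein hypersurface of $M$ is an orbit of a group of holomorphic isometries of $M$.
\end{theorem}

\begin{corollary}\label{csck}
If $b_2(M)=1$, the smooth compact complex hypersurfaces of $M$ with constant scalar curvature are those in \eqref{c1}--\eqref{c5}. There are none if $M$ is not symmetric or has rank at least three.
\end{corollary}

\begin{proof}
The class $c_1(X)$ is proportional to $[\omega|_X]$, and constant scalar curvature means that $\Ric_X$ is harmonic. So $X$ is Einstein.
\end{proof}

For $M=\PP^{n+1}$ the classification of Einstein hypersurfaces is due to B.~Smyth \cite{Smyth}, its local version to S.~S.~Chern \cite{Chern}, and Corollary \ref{csck} to S.~Kobayashi \cite{Kobayashi}. Einstein complete intersections in projective space were classified by J.~Hano \cite{Hano}, and Einstein submanifolds of codimension two by K.~Tsukada \cite{Tsukada}. The problem for other homogeneous ambient spaces was taken up around 1980, in particular by Y.~Sakane and Y.~Kimura (see \cite{Sakane,Kimura}), who obtained obstructions from Hano's method and from automorphism groups. I have not been able to consult those papers. For irreducible symmetric $M$, Theorem \ref{classtheorem} should be presumed to overlap with them. To my knowledge there has been no classification for general flag manifolds, even with $b_2=1$.

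If the $a_i$ are integers, $\omega$ is induced by an embedding in a projective space. The problem is then a case of the conjecture that every compact K\"ahler--Einstein submanifold of $\PP^N$ is homogeneous (Conjecture 1.1 of \cite{DS}). Such a submanifold is Fano, by a theorem of D.~Hulin \cite{Hulin}. Beyond the cases just mentioned, the conjecture has recently been proved for surfaces by M.~Caib\u{a}r and A.~Loi \cite{CL}, for threefolds by C.-H.~Lee \cite{Lee}, and for toric manifolds by Huang \cite{Huang}. Theorem \ref{classtheorem} proves it for ample hypersurfaces of homogeneously embedded flag manifolds. It imposes no upper bound on the dimension or on the codimension in $\PP^N$, and assumes no symmetry of $X$. The general conjecture is not proved here. Neither are hypersurfaces that are not ample treated. For these Theorem \ref{symtheorem} is false, as the fibers of $\PP^1\times M'\to\PP^1$ show.

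The proof starts from the polarization of the metric on $M\times\bar M$, a device going back to E.~Calabi \cite{Calabi}. The gradient of the polarized potential identifies a big cell with an affine space. There the equation of $\bar X$ is a polynomial $\phi$, and the Einstein condition says that one directional derivative of $\phi$ equals $1$ wherever $\phi=0$. This forces $\phi$ to be linear in that direction. The lines in that direction must then have high contact with $\bar X$ at infinity, and the smoothness of $X$ allows this only when they are curves of degree at most two.

\section{Lines in the big cell and the proof of Theorem \ref{symtheorem}}\label{cellsection}

Let $\bar M$ be the conjugate complex manifold, and let $\bar x$ be the point of $\bar M$ corresponding to $x\in M$. A holomorphic section $s$ of $L_i$ gives a holomorphic section $\bar s$ of $\bar L_i$ over $\bar M$. The actions of $K$ on $\bar M$ and $\bar L_i$ are holomorphic and extend to algebraic actions of $G$. For an orthonormal basis $\{s\}$ of $H^0(M,L_i)$ put
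\[
P_i(x,y)=\sum_s s(x)\bar s(y),\qquad P=\prod_iP_i^{j_i}.
\]
These are sections of $L_i\boxtimes\bar L_i$ and $L\boxtimes\bar L$ over $M\times\bar M$. They are invariant under $K$, hence under $G$. In local frames the invariant metric on $L_i$ can be taken to be $1/P_i(x,\bar x)$. So
\[
\psi(x,y)=\sum_ia_i\log P_i(x,y)
\]
restricts on the diagonal $y=\bar x$ to a local potential of $\omega$.

Let $\Omega\subset M\times\bar M$ be the set where $P\neq0$, and let $\Omega_x\subset\bar M$ be its fiber over $x$. The sections $P_i(x,\cdot)$ are eigenvectors of the stabilizer $G_x$ and define the Schubert divisors. Thus $\Omega_x$ is the big cell. It contains $\bar x$, and the unipotent radical $N_x$ of $G_x$ acts on it simply transitively. Choose frames of the $L_i$ near $x$ and define
\begin{equation}\label{wdef}
w:\Omega_x\to T_x^*M,\qquad w(y)=\pr_x\psi=\sum_ia_i\frac{\pr_xP_i(x,y)}{P_i(x,y)}.
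\end{equation}
A change of frames adds a constant to $w$. Hence the differences $w(y)-w(y')$ are intrinsic, and they are equivariant under $G$. The next lemma is a form of a well known observation of B.~Kostant about semisimple adjoint orbits.

\begin{lemma}\label{cell}
The map $w$ is an isomorphism of algebraic varieties.
\end{lemma}

\begin{proof}
Since the differences are equivariant, $w$ intertwines the action of $N_x$ on $\Omega_x$ with an algebraic action on $T_x^*M$ by affine transformations. The Jacobian matrix of $w$ at $\bar x$ is the matrix of the metric, so the image of $w$ is an open orbit. Orbits of a unipotent group on an affine variety are closed \cite{Rosenlicht}, so $w$ is onto. The stabilizer of a point is a finite subgroup of $N_x$, so is trivial.
\end{proof}

From now on $\Omega_x$ is regarded as an affine space over $T_x^*M$. Elements of $G$ map these affine spaces to one another by affine maps. For $\xi\in T_x^*M$, let $\pr_\xi$ be the derivative in the constant direction $\xi$. In local coordinates $x^\alpha$, $y^\beta$, the matrix $g_{\alpha\bar\beta}=\pr^2\psi/\pr x^\alpha\pr y^\beta$ is invertible on $\Omega$ by Lemma \ref{cell}, and, summing over repeated indices,
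\begin{equation}\label{dw}
\pr/\pr w_\alpha=g^{\alpha\bar\beta}\,\pr/\pr y^\beta .
\end{equation}
For $\sigma\in H^0(\bar M,\bar L)$, the quotient $\sigma/P(x,\cdot)$ is a polynomial on $\Omega_x$. Let $\F_x$ be the space of these polynomials. It is stable under $G_x$.

For the rest of the section suppose that $|\nabla f|$ is constant on $X$, and scale $f$ so that the constant is $1$.

\begin{lemma}\label{linear}
Let $x\in X$, $\xi=df_x$, and $\phi=\bar f/P(x,\cdot)\in\F_x$. Then $\pr_\xi\phi=1$ on all of $\Omega_x$.
\end{lemma}

\begin{proof}
The expression
\begin{equation}\label{udef}
U(x,y)=P^{-1}g^{\alpha\bar\beta}
\Bigl(\frac{\pr f}{\pr x^\alpha}-f\frac{\pr\log P}{\pr x^\alpha}\Bigr)
\Bigl(\frac{\pr \bar f}{\pr y^\beta}-\bar f\frac{\pr\log P}{\pr y^\beta}\Bigr)
\end{equation}
defines a holomorphic function on $\Omega$, with $U(x,\bar x)=|\nabla f|^2(x)$. By \eqref{dw}, $U(x,\cdot)=\pr_\xi\phi$ when $x\in X$. The manifold $\Omega\cap(X\times\bar X)$ is connected, and $U=1$ on its diagonal, which is maximally totally real. So $U=1$ on all of it. That is, $\pr_\xi\phi=1$ at every zero of $\phi$.

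For $w_0\in\Omega_x$ let $p(t)=\phi(w_0+t\xi)$. Then $p'=1$ at every root of $p$. Suppose $p$ has a root. Then $p$ is not constant, its roots $t_1,\dots,t_d$ are simple, and $\sum_l1/p'(t_l)=d$. This is the sum of the finite residues of $dt/p$, which vanishes if $d\geq2$. Hence $d=1$ and $p'\equiv1$. Since $\phi(\bar x)=0$, the implicit function theorem shows that $p$ has a root for all $w_0$ near $\bar x$. So the polynomial $\pr_\xi\phi-1$ vanishes on an open set.
\end{proof}

Let $\mu:T^*M\to\g^*$ be the moment map, $\langle\mu(\xi),\eta\rangle=\xi(\eta_x)$, where $\eta_x$ is the value at $x$ of the vector field generated by $\eta\in\g$. It is injective on each cotangent space. The kernel of $d\mu$ at $z\in T^*M$ is the symplectic orthogonal of $\g\cdot z$. Define $\bar\mu:T^*\bar M\to\g^*$ in the same way. By R.~W.~Richardson's theorem \cite{Richardson}, $G_x$ has a dense orbit in $T_x^*M$. Equivalently, $G$ has a dense open orbit in $T^*M$.

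\begin{lemma}\label{generic}
There is $x\in X$ such that $\xi=df_x$ lies in the open orbit of $G$ in $T^*M$. The coadjoint orbit of $\mu(\xi)$ then has dimension $2(n+1)$.
\end{lemma}

\begin{proof}
Let $\Lambda\subset T^*M$ be the conormal bundle of $X$ with the zero section removed. The map $\mu$ induces a morphism $X\to\PP(\g^*)$ that pulls back $\mathcal O(1)$ to the normal bundle $L|_X$. Since $L$ is ample, this morphism is finite. So $\mu|_\Lambda$ has finite fibers and is an immersion at a general point $z$. This means that $T_z\Lambda\cap(\g\cdot z)^\perp=0$. As $\Lambda$ is Lagrangian, taking orthogonals gives $T_z\Lambda+\g\cdot z=T_z(T^*M)$. Thus $G\cdot\Lambda$ has nonempty interior, and $\Lambda$ meets the open orbit. This orbit is stable under scaling, so it contains some $df_x$. Along it $d\mu$ is injective, which gives the second claim.
\end{proof}

\begin{lemma}\label{quadratic}
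For every $x\in M$, the elements of $\F_x$ have degree at most two.
\end{lemma}

\begin{proof}
By homogeneity it suffices to consider one point. Take $x$ and $\xi$ as in Lemma \ref{generic}, and let $\xi^\perp\subset\g$ be the kernel of $\mu(\xi)$. For $\eta\in\g$ put $\phi_\eta=(\eta\cdot\bar f)/P(x,\cdot)$. The first claim is that
\begin{equation}\label{phieta}
\pr_\xi^2\phi_\eta=0\qquad\text{for all }\eta\in\xi^\perp .
\end{equation}
The set $\{\gamma\in G:\gamma^{-1}x\in X\}$ is a smooth hypersurface of $G$, with tangent space $\xi^\perp$ at the identity. Choose a curve $\gamma_s$ in it with $\gamma_0=1$ and $\dot\gamma_0=\eta$. Apply Lemma \ref{linear} at $\gamma_s^{-1}x$ and translate by $\gamma_s$. This gives $\pr_{\xi_s}\phi_s=1$ on $\Omega_x$, where $\xi_s=d(\gamma_sf)_x$ and $\phi_s=(\gamma_s\bar f)/P(x,\cdot)$. Differentiating at $s=0$ gives $\pr_\xi\phi_\eta=-\pr_{\dot\xi_0}\phi$. Constant vector fields commute, so $\pr_\xi^2\phi_\eta=-\pr_{\dot\xi_0}\pr_\xi\phi=0$.

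Now let $t\mapsto w_0+t\xi$ be any line of direction $\xi$ in $\Omega_x$. It extends to a morphism $\PP^1\to\bar M$. Write this as $y(\tau)$, where $\tau=1/t$, put $q=y(0)$, and trivialize the bundles near $q$. Let $e_i\geq0$ be the order of vanishing of $P_i(x,y(\tau))$ at $\tau=0$. Then $P(x,y(\tau))$ has order $e=\sum j_ie_i$, and the elements of $\F_x$ have degree at most $e$ on the line. It will be shown that $e\leq2$.

Suppose that $e\geq3$. By Lemma \ref{linear} and \eqref{phieta}, $\phi$ and the $\phi_\eta$ with $\eta\in\xi^\perp$ have degree at most one on the line. Therefore
\begin{equation}\label{contact}
\bar f(y(\tau))=O(\tau^{e-1}),\qquad
(\eta\cdot\bar f)(y(\tau))=O(\tau^{e-1})\quad\text{for }\eta\in\xi^\perp .
\end{equation}
In particular $q\in\bar X$, and $d\bar f_q\neq0$ because $X$ is smooth. In the local frame, $\eta\cdot\bar f$ differs from $-d\bar f(\eta_y)$ by a holomorphic multiple of $\bar f$. So \eqref{contact} says that
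\[
\bar\mu(d\bar f_{y(\tau)})=v(\tau)\mu(\xi)+O(\tau^{e-1})
\]
for a holomorphic function $v$. Here $v(0)\neq0$, since $\bar\mu(d\bar f_q)\neq0$. The curve $\zeta(\tau)=v(\tau)^{-1}d\bar f_{y(\tau)}$ in $T^*\bar M$ thus satisfies
\[
\bar\mu(\zeta(\tau))=\mu(\xi)+O(\tau^{e-1}).
\]
The map $\bar\mu$ is equivariant, and the orbit of $\mu(\xi)$ has the same dimension as $T^*\bar M$. Hence $\bar\mu$ is an immersion at $\zeta(0)$. It follows that $\zeta(\tau)=\zeta(0)+O(\tau^{e-1})$ in local coordinates, and so
\begin{equation}\label{slow}
y(\tau)=q+O(\tau^{e-1}).
\end{equation}

By \eqref{slow}, every nonzero $e_i$ is at least $e-1$. If two of them were nonzero, then $e\geq2(e-1)$, contrary to $e\geq3$. So exactly one, say $e_1$, is nonzero, and $e_1\geq2$. Along the line, \eqref{wdef} has a simple pole at $\tau=0$, while its terms with $i\neq1$ are regular there. Consequently $\pr_xP_1(x,y(\tau))$ vanishes to order $e_1-1\geq1$. Thus both $P_1$ and $\pr_xP_1$ vanish at $(x,q)$. Since $P_1$ is invariant, $\pr_xP_1(\eta_x)+\pr_yP_1(\eta_y)$ is a multiple of $P_1$ for each $\eta\in\g$. The vectors $\eta_q$ span $T_q\bar M$, so $\pr_yP_1$ also vanishes at $(x,q)$. Then \eqref{slow} gives $e\geq e_1\geq2(e-1)$, which is again a contradiction.

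So $e\leq2$ for every line of direction $\xi$, and $\pr_\xi^3$ annihilates $\F_x$. Since $\F_x$ is stable under $G_x$, the same holds for every direction in the dense orbit $G_x\cdot\xi$, and by continuity for every direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symtheorem}]
Let $\F_{x,i}$ be the space of polynomials $\sigma/P_i(x,\cdot)$ with $\sigma\in H^0(\bar M,\bar L_i)$, and let $d_i\geq1$ be their maximal degree. Since $\prod_i\F_{x,i}^{\,j_i}\subset\F_x$, Lemma \ref{quadratic} gives $\sum j_id_i\leq2$. All the $j_i$ are positive, so either $b=1$ and $d_1\leq2$, or $b=2$ and $d_1=d_2=1$.

Write $\pr_\alpha=\pr/\pr x^\alpha$. The functions $\pr_\alpha P_i/P_i$ and $\pr_\alpha\pr_\beta P_i/P_i$ belong to $\F_{x,i}$. The first of them has degree at most one. For $b=1$ this follows from \eqref{wdef}, and for $b=2$ from $d_i=1$. Hence
\[
\psi_{\alpha\beta}=\pr_\alpha\pr_\beta\psi
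=\sum_ia_i\Bigl(\frac{\pr_\alpha\pr_\beta P_i}{P_i}-\frac{\pr_\alpha P_i}{P_i}\frac{\pr_\beta P_i}{P_i}\Bigr)
\]
has degree at most two in $w$. By \eqref{dw}, on the diagonal the Christoffel symbols of $\omega$ are $\Gamma_{\alpha\beta}^\gamma=\pr\psi_{\alpha\beta}/\pr w_\gamma$, and the curvature tensor, with its two barred indices raised, is
\[
R_\alpha{}^\gamma{}_\beta{}^\delta=-\frac{\pr^2\psi_{\alpha\beta}}{\pr w_\gamma\pr w_\delta}.
\]
The right side does not depend on $y$, so this tensor is holomorphic. That is, $\nabla^{0,1}R=0$. As $R$ is real, $\nabla R=0$. Since $M$ is compact and simply connected, it is a product of $b$ irreducible Hermitian symmetric spaces of compact type, and the $L_i$ are the ample generators of their Picard groups.

Replace $K$ by the universal cover of the identity component of the isometry group. The invariant metrics on the $L_i$ are unique up to scale, so this changes neither the affine spaces $\Omega_x$ nor the spaces $\F_x$. Now $N_x$ acts trivially on $T_xM$. It therefore acts on $\Omega_x$ by translations, and the orbits of its one-parameter subgroups are lines. By the polysphere theorem \cite{Wolf}, a maximal set of strongly orthogonal long noncompact roots gives a copy of $(\PP^1)^{r_i}$ in the $i$th factor, on which $L_i$ is $\mathcal O(1,\dots,1)$. The sum of all the corresponding root vectors generates a subgroup of $N_x$ whose orbit through $\bar x$ closes up to the diagonal $\PP^1$. On this curve $\bar L$ has degree $\sum j_ir_i$. Since $\bar L$ is globally generated, some element of $\F_x$ has this degree on the line. Lemma \ref{quadratic} gives $\sum j_ir_i\leq2$.
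\end{proof}

\section{Symmetric spaces of rank at most two and prehomogeneous vector spaces}\label{pvsection}

In this section $M$ is symmetric, and $K$ covers the identity component of its isometry group. Write $H=H^0(M,L)$, with its $L^2$ inner product. If $M$ is irreducible, scale the metric so that $\omega=\omega_1$, and write $j=j_1$ and $\Ric_M=k\omega$. By Cartan's classification, the pairs $(M,L)$ allowed by Theorem \ref{symtheorem} are $(\PP^{n+1},\mathcal O(1))$, $(\PP^p\times\PP^q,\mathcal O(1,1))$, and those in the following table, where $H$ is given up to duality.
\[
\begin{array}{l|c|c|l|l}
M&j&k&H&\text{basic invariant}\\ \hline
\PP^{n+1}&2&n+2&S^2\C^{n+2}&\text{determinant}\\
Q^{n+1}&1&n+1&\C^{n+3}&\text{quadratic form}\\
\Gr(2,2m),\ m\geq3&1&2m&\Lambda^2\C^{2m}&\text{Pfaffian}\\
E_6/Spin(10)U(1)&1&12&\C^{27}&\text{cubic form}\\
\Gr(2,2m+1),\ m\geq2&1&2m+1&\Lambda^2\C^{2m+1}&\text{none}\\
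SO(10)/U(5)&1&8&\C^{16}&\text{none}
\end{array}
\]
In every row $k\leq j(n+1)$, and $H$ is prehomogeneous under $\C^\times\times G$. The following facts are classical (see \cite{SK}). In the first four rows the basic invariant generates $\C[H]^G$, and each of its nonzero level sets is a single $G$-orbit. In the last two rows $\C[H]^G=\C$.

\begin{lemma}\label{minimal}
Let $(M,L)$ appear in the table and suppose $|\nabla f|=1$ on $X$. Then $\langle\eta\cdot f,f\rangle=0$ for all $\eta\in\kk$.
\end{lemma}

\begin{proof}
Let $\{\eta_l\}$ be a basis of $\kk$ orthonormal for a suitable multiple of the Killing form. At a point of $M$, the isotropy algebra acts on the fiber of $L$ by a character, and its orthogonal complement acts on sections by covariant differentiation. Hence $\sum_l|\eta_l\cdot f|^2=|\nabla f|^2+c_0|f|^2$ on $M$, for a constant $c_0$. It follows that, with $U$ as in \eqref{udef}, $P\cdot(U-1)$ is a Hermitian element of $H\otimes\bar H$. By Lemma \ref{linear} it vanishes on $X\times\bar M$, so it belongs to $f\otimes\bar H$. Being Hermitian, it is a real multiple of $f\otimes\bar f$. Thus
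\[
|\nabla f|^2+c|f|^2=1\quad\text{on }M
\]
for a constant $c$. Evaluating at a maximum of $|f|$ shows that $c>0$.

With $\Delta=g^{\alpha\bar\beta}\pr_\alpha\pr_{\bar\beta}$, the Bochner formula now reads
\[
\Delta|f|^2=|\nabla f|^2-j(n+1)|f|^2=1-(c+j(n+1))|f|^2 .
\]
So $|f|^2$ is a constant plus an eigenfunction of $-\Delta$ with eigenvalue $c+j(n+1)>k$. For $\eta\in\kk$ one has $\eta\cdot f=-\nabla_\eta f+\sqrt{-1}\,h_\eta f$, where $h_\eta$ is a Killing potential of mean zero. As $M$ is Einstein, $-\Delta h_\eta=kh_\eta$. Hence $\int_Mh_\eta|f|^2=0$. The divergence of the $(1,0)$ part of $\eta$ is a constant multiple of $\Delta h_\eta$. So integration by parts shows that $\langle\eta\cdot f,f\rangle$ is a constant multiple of $\int_Mh_\eta|f|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classtheorem}]
Suppose that $|\nabla f|=1$ on $X$, so that Theorem \ref{symtheorem} applies. The pair $(\PP^{n+1},\mathcal O(1))$ gives \eqref{c1}.

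Let $(M,L)$ appear in the table. By the Kempf--Ness theorem \cite{KN}, a vector satisfying the conclusion of Lemma \ref{minimal} has a closed $G$-orbit, and the vectors of that orbit satisfying it form a single $K$-orbit. Invariants separate closed orbits, so the last two rows do not occur, and in the first four the basic invariant does not vanish at $f$. Let $f_0$ be the section defining the corresponding hypersurface \eqref{c2}--\eqref{c5}. Then $f$ lies in the $G$-orbit of a multiple of $f_0$. The stabilizer of $f_0$ in $\kk$ is, respectively,
\[
\mathfrak{so}(n+2)\subset\mathfrak{su}(n+2),\quad
\mathfrak{so}(n+2)\subset\mathfrak{so}(n+3),\quad
\mathfrak{sp}(m)\subset\mathfrak{su}(2m),\quad
\mathfrak f_4\subset\mathfrak e_6 .
\]
In each case it fixes no nonzero element of $\kk^*$. It fixes the functional $\eta\mapsto\sqrt{-1}\langle\eta\cdot f_0,f_0\rangle$, which therefore vanishes. Hence $f\in\C^\times K\cdot f_0$.

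Let $M=\PP^p\times\PP^q$ with $1\leq p\leq q$. Here $q\geq2$, because $n\geq2$. After a unitary change of coordinates, $f=\sum_{i=0}^pc_iz_iu_i$ with $c_i\geq0$, and the smoothness of $X$ gives $c_i>0$. Put $c_l=0$ for $l>p$. If $i\neq l$, the pair formed by the $i$th coordinate point of $\PP^p$ and the $l$th coordinate point of $\PP^q$ lies on $X$, and there
\[
|\nabla f|^2=c_l^2/a_1+c_i^2/a_2 .
\]
If $q>p$, comparing $(i,l)=(0,1)$ with $(0,q)$ gives $c_1=0$, which is impossible. So $p=q\geq2$. Given $l$ and $l'$, choosing $i$ different from both gives $c_l=c_{l'}$. This is case \eqref{c6}.

Conversely, the hypersurfaces \eqref{c1}--\eqref{c6} are orbits of $SU(n+1)$, $SO(n+2)$, $SO(n+2)$, $Sp(m)$, $F_4$, and $SU(m+1)$, respectively (for \eqref{c5} see \cite{LM}). These groups act by isometries and preserve $f$, so $|\nabla f|$ is constant on $X$. By Lemma \ref{adjunction}, $\Ric_X$ is the restriction of $(k-j)\omega_1$ in cases \eqref{c1}--\eqref{c5}, and of $m(\omega_1+\omega_2)$ in case \eqref{c6}. The latter is proportional to $\omega|_X$ exactly when $a_1=a_2$. The last assertion of the theorem follows from Lemma \ref{adjunction}.
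\end{proof}

\end{document}
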